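\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{cutoff}{Cutoff lemma}
\newtheorem*{mixed}{Mixed weak type inequality}
\newtheorem*{Borthm}{Theorem of Borovitskiy}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}

\title[Weighted Hardy spaces on the bidisk]{Interpolation of weighted Hardy
spaces on the bidisk via a mixed weak type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the couple $(H^p(u),H^\infty(v))$ on the bidisk is
$K$-closed, assuming Muckenhoupt conditions on the weights in just one of the
two variables. This happens if and only if $\log(uv^p)$ has uniformly bounded
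mean oscillation in each variable. The theorem of Cwikel, McCarthy, and Wolff
thus extends to weights that do not split into functions of one variable. It
also follows that Jones's theorem holds for $(H^1(u),H^\infty(v))$ with
arbitrary $A_1$ weights. Without the Muckenhoupt hypothesis the criterion is
false. Our main tool is an inequality of Sawyer type for a weight that need
not be integrable.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $u$ and $v$ be weights on the torus $\T^2$. By a weight we always mean a
positive function with integrable logarithm. Put
$$
\|f\|_{L^p(u)}=\Bigl(\int|f|^pu\Bigr)^{1/p},\qquad
\|f\|_{L^\infty(v)}=\operatorname*{ess\,sup}\frac{|f|}{v}\,,
$$
where integration is with respect to normalized Lebesgue measure. On $\T$ this
measure is denoted by $m$. For $j=1,2$, let $N_j$ be the set of measurable
functions on $\T^2$ that belong to the Smirnov class in $z_j$ for almost every
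value of the other variable. Set
$$
N=N_1\cap N_2,\qquad H^p(u)=L^p(u)\cap N\quad(1<p<\infty),\qquad
H^\infty(v)=L^\infty(v)\cap N.
$$
The couple $(H^p(u),H^\infty(v))$ is called \emph{$K$-closed} if there is a
constant $K\ge1$ with the following property. Whenever
$f\in H^p(u)+H^\infty(v)$ is written as $f=g+h$ with $g\in L^p(u)$ and
$h\in L^\infty(v)$, it can also be written as $f=g'+h'$ with $g'\in H^p(u)$,
$h'\in H^\infty(v)$, and
$$
\|g'\|_{L^p(u)}\le K\|g\|_{L^p(u)},\qquad
\|h'\|_{L^\infty(v)}\le K\|h\|_{L^\infty(v)}.
$$

We say that a weight is $A_p$ \emph{in} $z_1$ if almost all of its slices
$z_2=\mathrm{const}$ satisfy the Muckenhoupt condition $A_p$ with a common
constant. The phrase ``$\BMO$ in $z_j$'' is understood in the same way, and
$\bmo$ is the space of functions that are $\BMO$ both in $z_1$ and in $z_2$.

\begin{theorem}
Let $1<p<\infty$. Suppose that $u=a_0(z_1)u_0$ and $v=a_1(z_1)v_0$, where
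$a_0,a_1$ are arbitrary weights on $\T$, $u_0$ is $A_p$ in $z_1$, and $v_0$ is
$A_1$ in $z_1$. Then the couple $(H^p(u),H^\infty(v))$ is $K$-closed if and
only if
$$
\log(uv^p)\in\bmo\,.
$$
\end{theorem}

Each of the two quantities $K$ and $\|\log(uv^p)\|_{\bmo}$ is bounded in terms
of the other one, $p$, and the two Muckenhoupt constants. When they are
finite, the proof also shows that
$N\cap(L^p(u)+L^\infty(v))=H^p(u)+H^\infty(v)$, and therefore
$$
(H^p(u),H^\infty(v))_{\theta,s}=H^s(uv^{p-s}),\qquad
0<\theta<1,\quad\frac1s=\frac{1-\theta}p\,.
$$

The condition $A_1$ cannot be replaced by $A_s$ with any $s>1$. In particular,
the $\bmo$ condition alone is not sufficient. To see this, take $u=1$ and
$v=|z_1-z_2|^\varepsilon$ with $0<\varepsilon<s-1$. If $h'\in H^\infty(v)$,
then the spectrum of $h'$ lies in $\Z_+^2$, so
$\widehat{h'}(0)=\int h'(\zeta,\eta\zeta)\,dm(\zeta)$ for almost all
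$\eta\in\T$. The integral is $O(|1-\eta|^\varepsilon)$, whence
$\widehat{h'}(0)=0$ and $\|1-h'\|_{L^p}\ge1$. But $1=g+h$, where $g$ is the
indicator of an arbitrarily thin neighborhood of the diagonal and
$h\in L^\infty(v)$.

For the next statement, let $A_p(\T^2)$ be the Muckenhoupt class defined by
rectangles. It consists of the weights that are $A_p$ in each variable. Let
$A_\infty(\T^2)$ be the union of these classes. For $u\in A_\infty(\T^2)$ and
$0<p_0\le1$, let $H^{p_0}(u)$ be the closure of the analytic polynomials in
$L^{p_0}(u)$.

\begin{corollary}
If $0<p_0\le1$, $u\in A_\infty(\T^2)$, and $v\in A_1(\T^2)$, then the couple
$(H^{p_0}(u),H^\infty(v))$ is $K$-closed.
\end{corollary}

Here is what was known before. On the circle, the unweighted result is due to
Jones \cite{J}; see Pisier \cite{P} for the language of $K$-closedness. The
$\BMO$ criterion for weights on the circle was found by Cwikel, McCarthy, and
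Wolff \cite{CMW} and extended by Kislyakov and Xu \cite{KX1}. On the bidisk,
the endpoint $H^\infty$ was reached without weights by Kislyakov and Xu
\cite{KX2}, who used an idea of Bourgain \cite{B2}. Kislyakov \cite{K2} proved
that the $\BMO$ condition is sufficient for split weights $a(z_1)b(z_2)$. The
strongest results for nonsplit weights that we know of are those of
Borovitskiy \cite{Bo}. His Theorem~3 gives $K$-closedness for
$u\in A_p(\T^2)$ and $v\in A_1(\T^2)$ under the additional assumption that
$uv^p$ is $A_\infty$ in one of the variables; split factors with logarithms in
$\BMO$ are allowed as well. His Theorem~5 is the Corollary for $p_0=1$,
$u,v\in A_1(\T^2)$, and $uv\in A_\infty(\T^2)$. These joint conditions exclude
such simple weights as $u=v=|z_1-z_2|^{-1/2}$. We remove them, and in the
Theorem we also replace the Muckenhoupt conditions in $z_2$ by a condition
that is necessary. We do not describe all $K$-closed couples with completely
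arbitrary weights, and we say nothing about three or more variables.

The general plan of the sufficiency proof comes from \cite{KX2}: pass to the
annihilator, use a weak type estimate in one variable, and then cut off by
analytic functions. The cutoffs and the analytic partition of unity go back to
Bourgain \cite{B1} and Kislyakov \cite{K1}. What is new is the weak type
estimate, together with a way of using it that requires no integrability of
$uv^p$.

\section{Proof of Theorem}

Put $q=p/(p-1)$, $w=uv^p$, and $\sigma=u^{1-q}$. Let $M_j$ be the
Hardy--Littlewood maximal operator in $z_j$. We use the standard theory of
Muckenhoupt weights freely; it can be found in \cite{GR}. The letter $C$
stands for constants that depend only on $p$, the Muckenhoupt constants, and,
in the proof of sufficiency, $\|\log w\|_{\bmo}$.

We begin with a normalization. Let $U(z_2)=\int u_0(z_1,z_2)\,dm(z_1)$. By the
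$A_p$ condition, $\log U$ differs from $\int\log u_0\,dm(z_1)$ by a bounded
function, so $U$ is a weight. Let $O$ be the product of the outer functions
with moduli $a_0(z_1)^{1/p}$ and $U(z_2)^{1/p}$. Multiplication by $O$ maps $N$
onto itself, replaces $u,v$ by $u|O|^{-p},v|O|$, and does not change $w$. So
we may assume that
\begin{equation}\label{norm}
u\text{ is $A_p$ in }z_1,\qquad \int u\,dm(z_1)=1,\qquad
v=a(z_1)v_0\text{ with $v_0$ being $A_1$ in }z_1.
\end{equation}
Then $\int\sigma\,dm(z_1)\le C$. Hence both $L^p(u)$ and $L^q(\sigma)$ lie
between $L^\infty(\T^2)$ and $L^1(\T^2)$. Recall that an integrable function
$f$ belongs to $N_j$ if and only if $\widehat f(k)=0$ for $k_j<0$.

Let us prove necessity first. Assume that the couple is $K$-closed and fix $j$.
Write $z$ for $z_j$ and $y$ for the other variable.

Trigonometric polynomials from $N_j$ are dense in $N_j\cap L^p(u)$. Indeed,
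the Fej\'er means of $f\in L^p(u)$ in $z_1$ converge to $f$ almost everywhere
and are dominated by $CM_1f\in L^p(u)$. Each of them is a finite sum of terms
$z_1^kc(z_2)$ with $c\in L^p(\T)$. The norm of such a term in $L^p(u)$ is
$\|c\|_{L^p(\T)}$ by \eqref{norm}, so $c$ can in turn be replaced by its
Fej\'er means. Neither operation enlarges the spectrum.

Suppose now that $f\in N_j\cap L^p(u)$ and $f=g+h$, where
$\|g\|_{L^p(u)}\le A$, $A>0$, and $|h|\le v$. Then
\begin{equation}\label{onevar}
f=g'+h'\quad\text{with}\quad g',h'\in N_j,\quad
\|g'\|_{L^p(u)}\le2KA,\quad|h'|\le Kv.
\end{equation}
To get this, take a trigonometric polynomial $\pi\in N_j$ close enough to $f$
and an integer $n$ with $y^n\pi\in N$. Apply $K$-closedness to
$y^n\pi=y^n(g+\pi-f)+y^nh$, divide by $y^n$, and add $f-\pi$ to the first term.

Fix $\zeta\in\D$ and let $P=P(z)$ be its Poisson kernel. Put
$$
\omega=\frac wP\,,\qquad G(y)=\exp\int P\log\omega\,dm(z),\qquad
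\Lambda=\max\bigl\{1,(G/\omega)^{1/p}\bigr\}.
$$
Take any set $E\subset\T$ of positive measure on which $G$ is bounded, and let
$A^p=\int_EG\,dm$. For $y\in E$, let $f_n$ be the outer function of $z$ with
modulus $\min\{v\Lambda,n\}$, and let $f_n=0$ for $y\notin E$. We have
$|f_n|\le v$ where $\Lambda=1$, and $|f_n|^pu\le GP$ where $\Lambda>1$. Thus
\eqref{onevar} applies to $f_n$. Let $V$ be the outer function of $z$ with
modulus $v$. Then $|(h'/V)(\zeta,y)|\le K$ and, by Jensen's inequality,
$$
|(g'/V)(\zeta,y)|^p\,G(y)\le\exp\int P\log\bigl(|g'/v|^p\omega\bigr)\,dm(z)
\le\int|g'|^pu\,dm(z).
$$
Consequently,
$$
\int_E|(f_n/V)(\zeta,y)|^p\,G(y)\,dm(y)\le(3K)^p\int_EG\,dm.
$$
On $E$, the functions $|(f_n/V)(\zeta,\cdot)|^p$ increase to
$\exp\int P\log^+(G/\omega)\,dm(z)$ as $n\to\infty$. Since $E$ was arbitrary,
this limit is at most $(3K)^p$ for almost all $y$. Since
$\int P\log(G/\omega)\,dm(z)=0$, we get
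$$
\int P\,|\log\omega-\log G|\,dm(z)\le2p\log(3K).
$$
Also, a M\"obius change of variable gives
$$
\int P\,\bigl|\log\bigl((1-|\zeta|^2)P\bigr)\bigr|\,dm
=\int\bigl|\log|1-\bar\zeta z|^2\bigr|\,dm\le2\log4.
$$
So $\int P\,|\log w-c|\,dm(z)\le2p\log(3K)+2\log4$ with some $c=c(\zeta,y)$.
For almost every $y$, this holds for all $\zeta$ in a countable dense subset of
$\D$. For each arc $I$, the function $\mathbf 1_I/m(I)$ is majorized by an
absolute multiple of one of the corresponding kernels. Hence $\log w$ is
$\BMO$ in $z_j$, as required.

We turn to sufficiency. Assume that $\log w\in\bmo$. We shall prove the
following statement, which is slightly stronger than $K$-closedness:
\begin{equation}\label{goal}
\parbox{0.8\textwidth}{if $f\in N$ and $f=g+h$ with $g\in L^p(u)$,
$h\in L^\infty(v)$, then $f=g'+h'$ with $g',h'\in N$,
$\|g'\|_{L^p(u)}\le C\|g\|_{L^p(u)}$, and
$\|h'\|_{L^\infty(v)}\le C\|h\|_{L^\infty(v)}$.}
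\end{equation}
The $\BMO$ condition will enter through a known lemma (see \cite{K1}). We
include an explicit construction because it has to depend measurably on a
parameter.

\begin{cutoff}
If $b>0$ and $\|\log b\|_{\BMO(\T)}\le B$, then there exists
$\Phi\in H^\infty(\T)$ such that
$$
|\Phi|\le C_B\min\{1,b^{-4}\},\qquad|1-\Phi|\le C_B\min\{1,b^4\}.
$$
\end{cutoff}

Indeed, by the John--Nirenberg inequality, there is $\delta=\delta(B)>0$ such
that $\beta=b^\delta$ satisfies $\beta^{-2}\in A_2$ with an absolute constant.
Denote harmonic conjugation by a tilde. The sublinear operator
$Sx=|\widetilde x|+\beta^{-1}|\widetilde{\beta x}|$ is then bounded in
$L^2(\T)$ by an absolute constant $L$. Following Rubio de Francia, put
$x=\sum_{n\ge0}(2L)^{-n}S^n1$, so that $x\ge1$ and $Sx\le2Lx$. Consider
$$
\psi=\frac{x+i\widetilde x}{x+i\widetilde x+\beta x+i\widetilde{\beta x}}\,.
$$
The denominator is an $H^1$ function with real part $(1+\beta)x\ge1$.
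Therefore $\psi\in H^\infty$ and
$$
|\psi|\le\frac{1+2L}{1+\beta}\,,\qquad
|1-\psi|\le\frac{(1+2L)\beta}{1+\beta}\,.
$$
Now $\Phi=1-(1-\psi^n)^n$ with an integer $n\ge4/\delta$ has the required
properties.

We first establish \eqref{goal} when the factor $a$ in \eqref{norm} is absent,
that is, when $v$ is $A_1$ in $z_1$. Let $\cT_j$ be the set of
$\varphi\in L^1(v)\cap L^q(\sigma)$ with $\bar z_j\varphi\in N_j$, and let
$\cT=\cT_1+\cT_2$. If $f$ is as in \eqref{goal} and $\varphi\in\cT_j$, then
$\bar z_jf\varphi$ is an integrable function in $N_j$. Hence $\int f\varphi=0$
for all $\varphi\in\cT$. Conversely, any $F\in L^\infty(v)$ that annihilates
$\cT$ belongs to $N$. To check this, let $O_j$ be the outer function of $z_j$
with modulus $\min\{1,1/v\}$. The functions $z_1^{k_1}z_2^{k_2}O_j$ with
$k\in\Z^2$, $k_j>0$, are in $\cT_j$. So the bounded function $FO_j$ is in
$N_j$, and then so is $F$.

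The problem reduces to the following splitting property:
\begin{equation}\label{split}
\parbox{0.8\textwidth}{if $\varphi\in\cT$ and $\varphi=\xi+\eta$ with
$\|\xi\|_{L^1(v)}\le1$, $\|\eta\|_{L^q(\sigma)}\le1$, then
$\varphi=\varphi'+\varphi''$ with $\varphi',\varphi''\in\cT$ and
$\|\varphi'\|_{L^1(v)}+\|\varphi''\|_{L^q(\sigma)}\le C$.}
\end{equation}
Suppose that this is known. In \eqref{goal} we may assume that $g,h\ne0$.
After multiplying $f$ and $v$ by constants, we may also assume that both have
norm $1$. For $\varphi$ as in \eqref{split}, we have $\int f\varphi''=0$, whence
$$
\Bigl|\int h\varphi\Bigr|=\Bigl|\int h\varphi'-\int g\varphi''\Bigr|\le C.
$$
The dual of $L^1(v)+L^q(\sigma)$ is $L^\infty(v)\cap L^p(u)$. By the
Hahn--Banach theorem, there is a function $d$ of norm at most $C$ in both
$L^\infty(v)$ and $L^p(u)$ such that $h-d$ annihilates $\cT$. Then $h'=h-d$
and $g'=f-h'=g+d$ satisfy \eqref{goal}.

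To prove \eqref{split}, it is convenient to measure all functions against
$\rho=uv^{p-1}$. Since $\rho v=\rho^q\sigma=w$, we have
$$
\|\varphi\|_{L^1(v)}=\int\frac{|\varphi|}\rho\,w,\qquad
\|\varphi\|^q_{L^q(\sigma)}=\int\Bigl(\frac{|\varphi|}\rho\Bigr)^qw.
$$
Let $Q$ be the Riesz projection onto the strictly positive frequencies, acting
in $z_1$. It is bounded in $L^q(\sigma)$ because $\sigma$ is $A_q$ in $z_1$. Put
$$
\varphi_1=Q\varphi,\qquad\varphi_2=\varphi-Q\varphi,\qquad
t_j=|\varphi_j|/\rho.
$$
Since $\widehat\varphi(k)=0$ when $k_1\le0$ and $k_2\le0$, we have
$\bar z_j\varphi_j\in N_j$. We want to remove the large values of $t_j$ by a
cutoff that is analytic in $z_j$. For this we need to know that $t_j$ is large
only on a set of small $w$-measure. If $w$ is $A_\infty$ in $z_1$, that follows
from a Calder\'on--Zygmund decomposition relative to $w$. In our situation,
however, $w$ may give infinite mass to an arc. The following inequality
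covers this case too.

\begin{mixed}
Let $1<p<\infty$, $u\in A_p(\T)$, and $v\in A_1(\T)$. Then, for all
$\xi\in L^1(v)$ and $\lambda>0$,
$$
\int_{\{|Q\xi|>\lambda uv^{p-1}\}}uv^p\,dm\le\frac C\lambda\int|\xi|\,v\,dm,
$$
where $C$ depends only on $p$ and the Muckenhoupt constants of $u$ and $v$.
\end{mixed}

Estimates of this kind originate with Sawyer \cite{S}. For singular integrals
they were proved by Cruz-Uribe, Martell, and P\'erez \cite{CMP} when
$\rho\in A_1$ or $\rho v\in A_\infty$, and by Li, Ombrosi, and P\'erez
\cite{LOP} when $\rho\in A_\infty$. Here neither $\rho$ nor $\rho v$ has to be
integrable. We postpone the proof to the Appendix and continue with
\eqref{split}.

Let $\Theta(t)=\min\{t^q,t^{1/2}\}$. This function increases, satisfies
$\Theta(t)\le\min\{t,t^q\}$, and obeys
$\Theta(s+t)\le2^q(\Theta(s)+\Theta(t))$. Apply the mixed inequality for each
fixed $z_2$ and integrate. We get
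$$
\int\Theta\Bigl(\frac{|Q\xi|}\rho\Bigr)w
\le C\int_0^\infty\frac{\Theta'(\lambda)}\lambda\,d\lambda\le C.
$$
The same bound is immediate for $\xi$, $\eta$, and $Q\eta$ in place of $Q\xi$.
Thus $\int\Theta(t_j)w\le C$ for $j=1,2$. Now set
$$
b_j=\frac1w\Bigl(M_j\sqrt{\Theta(t_j)w}\,\Bigr)^2.
$$
Then $b_j\ge\Theta(t_j)$, and $\int b_jw\le C$ by the maximal theorem. By a
theorem of Coifman and Rochberg \cite{CR}, the logarithm of the maximal
function of a nonzero function in $L^1(\T)$ has $\BMO$ norm bounded by an
absolute constant. Hence the Cutoff lemma applies to $b_j$, as a function of
$z_j$, on almost every slice on which $\varphi_j$ is not identically zero. Call
the result $\Phi_j$, and put $\Phi_j=1$ on the remaining slices. We claim that
\begin{equation}\label{point}
|\Phi_j|^qt_j^q+\min\{|1-\Phi_j|t_j,1\}\le Cb_j.
\end{equation}
Where $b_j\le1$, we have $t_j\le1$, $t_j^q\le b_j$, and
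$|1-\Phi_j|\le Cb_j$. Where $b_j>1$, we have $t_j\le b_j^2$, so that
$|\Phi_j|t_j\le C$. In both cases \eqref{point} follows.

Define
$$
\varphi''=\Phi_1\varphi_1+\Phi_2\varphi_2,\qquad
\varphi_j'=(1-\Phi_j)\varphi_j,\qquad\varphi'=\varphi_1'+\varphi_2'.
$$
By \eqref{point}, $\|\varphi''\|_{L^q(\sigma)}\le C$, and the functions
$s_j=|\varphi_j'|/\rho$ satisfy $\int\min\{s_j,1\}w\le C$. Since
$\varphi_j'\in L^q(\sigma)$ and $s_j\le\min\{s_j,1\}+s_j^q$, we see that
$\varphi_j'\in L^1(v)$. Thus $\varphi_j'\in\cT_j$, and both $\varphi'$ and
$\varphi''=\varphi-\varphi'$ belong to $\cT$.

This gives no useful bound for the norms of $\varphi_1'$ and $\varphi_2'$ in
$L^1(v)$, but their large values cancel in the sum. Put $s=|\varphi'|/\rho$ and
$\tau=|\eta-\varphi''|/\rho$. From $\varphi'=\xi+(\eta-\varphi'')$ we get
$s\le|\xi|/\rho+\tau\le|\xi|/\rho+\tau^q+1$. Considering the cases $s\le1$ and
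$s>1$ separately, we obtain
$$
s\le\frac{|\xi|}\rho+\tau^q+\min\{s,1\}
\le\frac{|\xi|}\rho+\tau^q+\min\{s_1,1\}+\min\{s_2,1\}.
$$
The integral of each term on the right against $w$ is at most $C$. This proves
\eqref{split}, and with it \eqref{goal} in the case $a=1$.

It remains to bring back the factor $a(z_1)$. Restricting the identity
$p\log a=\log w-\log u-p\log v_0$ to a slice, we see that
$\|\log a\|_{\BMO}\le C$. Hence $\|\log(uv_0^p)\|_{\bmo}\le C$, and
\eqref{goal} is already known for the weights $u,v_0$. For $k\in\Z$, let
$\Psi_k(z_1)$ be given by the Cutoff lemma with $b=2^{-k}a$, and let
$\varepsilon_k=\min\{2^{-k}a,2^k/a\}$. Then
$$
\sum_k(\Psi_{k+1}-\Psi_k)=1,\qquad
|\Psi_{k+1}-\Psi_k|\le C\varepsilon_k^4,\qquad\sum_k\varepsilon_k\le4.
$$
Write $\Psi_{k+1}-\Psi_k=\theta_k\chi_k$, where $\theta_k$ is outer with
modulus $\varepsilon_k^2$. Then $\chi_k\in H^\infty$ and
$|\chi_k|\le C\varepsilon_k^2$.

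Let $f=g+h$ be as in \eqref{goal}, with $\|h\|_{L^\infty(v)}=1$. Since
$|\chi_kh|\le C2^kv_0$, we can write
$$
\chi_kf=g_k+h_k,\qquad g_k,h_k\in N,\quad
\|g_k\|_{L^p(u)}\le C\|\chi_kg\|_{L^p(u)},\quad|h_k|\le C2^kv_0.
$$
We have $\sum_k\|g_k\|^p_{L^p(u)}\le C\|g\|^p_{L^p(u)}$ and
$\sum_k|\theta_k|^q\le C$. By H\"older's inequality, the series
$g'=\sum_k\theta_kg_k$ converges almost everywhere and in $L^p(u)$. So
$g'\in N$ and $\|g'\|_{L^p(u)}\le C\|g\|_{L^p(u)}$. Finally, $h'=f-g'\in N$
satisfies
$$
|h'|=\Bigl|\sum_k\theta_kh_k\Bigr|\le Cv_0\sum_k2^k\varepsilon_k^2
\le Cav_0\sum_k\varepsilon_k\le Cv.
$$
This finishes the proof of \eqref{goal} and of the Theorem.

\section{Proof of Corollary}

For finite exponents we rely on the following result \cite[Theorem~4]{Bo}.

\begin{Borthm}
If $0<p_0\le1<p<\infty$, $u\in A_\infty(\T^2)$, and $u'\in A_p(\T^2)$, then
the couple $(H^{p_0}(u),H^p(u'))$ is $K$-closed in $(L^{p_0}(u),L^p(u'))$.
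\end{Borthm}

There, $H^p(u')$ is defined as the closure of the analytic polynomials. This
agrees with our definition because Fej\'er means converge in $L^p(u')$. We
join this result to the Theorem by the gluing argument of Wolff \cite{W} and
Kislyakov and Xu \cite{KX2}, which we spell out.

Put $w=uv^{p_0}$, $u_p=wv^{-p}$, and $\|f\|_p=\|f/v\|_{L^p(w\,dm\,dm)}$ for
$p_0\le p\le\infty$. This is the norm of $L^p(u_p)$ for finite $p$, and the
norm of $L^\infty(v)$ for $p=\infty$. Observe that $u_p\in A_p(\T^2)$ for all
large $p$. Indeed, choose $s>1$ with $u\in A_s(\T^2)$. On almost every slice
in either direction, $u=\alpha\beta^{1-s}$ with $\alpha,\beta\in A_1$, the
constants being uniform. Then
$$
u_p=\alpha\bigl(\beta^\vartheta(v^\gamma)^{1-\vartheta}\bigr)^{1-p},\qquad
\vartheta=\frac{s-1}{p-1}\,,\quad\gamma=\frac{p-p_0}{p-s}\,.
$$
For large $p$, we have $0<\vartheta<1$, and $\gamma$ is so close to $1$ that
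$v^\gamma\in A_1$. The weight in parentheses is then in $A_1$, so
$u_p\in A_p$.

Fix two such exponents $1<p_1<p_2$. Let $Y_i=H^{p_i}(u_{p_i})$ for $i=0,1,2$,
and let $Y_\infty=H^\infty(v)$. Borovitskiy's theorem applies to $(Y_0,Y_2)$.
Since $\log w\in\bmo$, statement \eqref{goal} applies to $(Y_1,Y_\infty)$.
Moreover, $Y_1\subset Y_0+Y_2$, because polynomials are dense in $Y_1$ and
$Y_0+Y_2$ is closed in $L^{p_0}(u_{p_0})+L^{p_2}(u_{p_2})$ by $K$-closedness.

Take $F\in Y_2$ with $\|F\|_{p_2}\le1$. Cut $F$ at the level $\lambda v$ and
use \eqref{goal}. This gives $F=F_1+F_\infty$ with $F_1\in Y_1$,
$F_\infty\in Y_\infty$, $\|F_\infty\|_\infty\le C\lambda$, and
$\|F_1\|_{p_1}\le\varepsilon$, where $\varepsilon=C\lambda^{1-p_2/p_1}$. Next,
cut $F_1$ at the level $\varepsilon v$ and use Borovitskiy's theorem. This
gives $F_1=F_0+F_2$ with $F_i\in Y_i$ and $\|F_i\|_{p_i}\le C\varepsilon$ for
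$i=0,2$. Fix $\lambda$ so large that $\|F_2\|_{p_2}\le\frac12$, repeat the
procedure with $F_2$, and so on. Summing the geometric series, we conclude that
\begin{equation}\label{wolff}
\parbox{0.8\textwidth}{every $F\in Y_2$ is the sum of a function in $Y_0$ and
a function in $Y_\infty$ whose norms do not exceed $C\|F\|_{p_2}$.}
\end{equation}
None of the constants changes if $v$ is multiplied by a positive number.

Now let $f\in Y_0+Y_\infty$ and $f=g+h$. If $g$ or $h$ vanishes, an arbitrarily
small positive number may be used in place of its norm, and one passes to the
limit at the end. So, after scaling $f$ and $v$, we may assume that
$\|g\|_{p_0}\le1$ and $\|h\|_\infty\le1$. Call $A\ge1$ admissible if
$f=f_0+f_\infty$, where $f_0\in Y_0$ and $f_\infty\in Y_\infty$ have norms at
most $A$. Admissible numbers exist. Let $A$ be one of them.

The function $d=f_\infty-h=g-f_0$ satisfies
$\|d\|_{p_0}+\|d\|_\infty\le CA$, so $\|d\|_{p_1}\le CA$. By \eqref{goal},
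$f_\infty=d'+h'$ with $d'\in Y_1$, $h'\in Y_\infty$, $\|d'\|_{p_1}\le CA$, and
$\|h'\|_\infty\le C$. For $h-h'=d'-d$ we thus have $\|h-h'\|_{p_1}\le CA$ and
$\|h-h'\|_\infty\le C$, whence $\|h-h'\|_{p_2}\le CA^{p_1/p_2}$. Apply
Borovitskiy's theorem to
$$
f-h'=g+(h-h')=f_0+d'\in Y_0+Y_2,
$$
and then apply \eqref{wolff} to the resulting component in $Y_2$. It follows
that $CA^{p_1/p_2}$ is admissible as well. Since $p_1<p_2$, finitely many
repetitions produce an admissible number bounded independently of $f$, $g$,
and $h$. The Corollary follows.

\section{Appendix: Proof of the mixed weak type inequality}

In this section all functions live on $\T$. We write $|I|=m(I)$ and
$u(I)=\int_Iu$, and $3I$ denotes the concentric arc of triple length (or $\T$,
if $|I|\ge\frac13$). As before, $q=p/(p-1)$, $\sigma=u^{1-q}$,
$\rho=uv^{p-1}$, and $w=uv^p$. By homogeneity we may take $\lambda=3$. Put
$X=\int|\xi|v$. We shall find an exponent $r\in(0,1)$ and nonnegative
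functions $R_1,R_2,R_3$ such that $|Q\xi|\le R_1+R_2+R_3$ and
\begin{equation}\label{three}
\int\Bigl(\frac{R_1}\rho\Bigr)^qw+\int\frac{R_2}\rho\,w
+\int\Bigl(\frac{R_3}\rho\Bigr)^rw\le CX.
\end{equation}
The desired estimate then follows from Chebyshev's inequality.

The idea is to make a separate Calder\'on--Zygmund decomposition, relative to
$u$, for each level of $v$. For $k\in\Z$, let
$$
\xi_k=\xi\,\mathbf 1_{\{2^k\le v<2^{k+1}\}},\qquad\lambda_k=2^{k(p-1)}.
$$
Let $\cI_k$ be the family of maximal dyadic arcs $I$ such that
$$
\mu_{k,I}:=\int_I|\xi_k|>\lambda_ku(I),
$$
and let $\Omega_k$ be their union. Sums over $k,I$ below run over $k\in\Z$ and
$I\in\cI_k$. Clearly,
\begin{equation}\label{mass}
\sum_{k,I}2^k\mu_{k,I}\le X.
\end{equation}
Outside $\Omega_k$ we have $|\xi_k|\le\lambda_ku$, and hence
$|\xi_k|\le\rho$. For $I\in\cI_k$, let $c_{k,I}=|I|^{-1}\int_I\xi_k$ if
$I\ne\T$, and $c_{k,I}=0$ if $I=\T$. By maximality and the doubling property
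of $u$,
$$
|c_{k,I}|\le C\lambda_k\frac{u(I)}{|I|}\,.
$$
Put $d_{k,I}=(\xi_k-c_{k,I})\mathbf 1_I$. Then
$$
\xi=G_1+G_2+\sum_{k,I}d_{k,I},\qquad
G_1=\sum_k\xi_k\mathbf 1_{\T\setminus\Omega_k},\quad
G_2=\sum_{k,I}c_{k,I}\mathbf 1_I.
$$
Since $v$ is bounded from below, all these series converge in $L^1(\T)$. The
operator $Q$ is of weak type $(1,1)$, so $|Q\xi|\le R_1+R_2+R_3$ almost
everywhere, where
$$
R_1=|Q(G_1+G_2)|,\quad
R_2=\sum_{k,I}|Qd_{k,I}|\,\mathbf 1_{\T\setminus3I},\quad
R_3=\sum_{k,I}|Qd_{k,I}|\,\mathbf 1_{3I}.
$$

We start with $R_1$. Since $\rho^{-q}w=\sigma$ and $Q$ is bounded in
$L^q(\sigma)$, it is enough to estimate $G_1$ and $G_2$ in this space. The
$\xi_k$ have disjoint supports, so $|G_1|\le\min\{|\xi|,\rho\}$ and
$\int|G_1|^q\sigma\le\int|\xi|\rho^{q-1}\sigma=X$. For $G_2$ we use duality.
Let $S=\sum_k\lambda_k\mathbf 1_{\Omega_k}$, and let $M$ be the maximal
operator, which is bounded in $L^p(u)$. If $\|\psi\|_{L^p(u)}\le1$, then
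$$
\int|G_2\psi|\le C\sum_{k,I}\lambda_k\frac{u(I)}{|I|}\int_I|\psi|
\le C\int S\,(M\psi)\,u\le C\Bigl(\int S^qu\Bigr)^{1/q}.
$$
The numbers $\lambda_k$ form a geometric progression, so
$S^q\le C\sum_k\lambda_k^q\mathbf 1_{\Omega_k}$. Also,
$\lambda_k^q=2^k\lambda_k$. By the choice of the arcs and \eqref{mass},
$$
\int|G_2|^q\sigma\le C\int S^qu\le C\sum_{k,I}2^k\lambda_ku(I)\le CX.
$$

For the other two terms we need a simple remark. Suppose that $1\le\nu\le2$
and $V=v^\nu\in A_1$. Each $I\in\cI_k$ meets the set $\{v<2^{k+1}\}$ in a set
of positive measure. Hence the $A_1$ condition gives
\begin{equation}\label{A1}
V(3I)\le C2^{k\nu}|I|\qquad\text{and}\qquad
\int|d_{k,I}|\,V\le C2^{k\nu}\mu_{k,I}.
\end{equation}

Consider $R_2$. Only arcs $I\ne\T$ contribute, and for them $d_{k,I}$ has mean
zero. The smoothness of the Cauchy kernel yields
$|Qd_{k,I}(z)|\le C\mu_{k,I}|I|\operatorname{dist}(z,I)^{-2}$ for $z\notin3I$.
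Therefore
$$
\int_{\T\setminus3I}|Qd_{k,I}|\,v\le C\mu_{k,I}\operatorname*{ess\,inf}_IMv
\le C2^k\mu_{k,I}.
$$
Since $w/\rho=v$, the second integral in \eqref{three} is at most $CX$ by
\eqref{mass}.

Finally, consider $R_3$. The arcs $3I$ cannot simply be discarded, because
their $w$-measure may be infinite. This is why we use an exponent $r<1$. Let
$\kappa>1$ be a reverse H\"older exponent of $u$. For $0<r<1$, define $s$ and
$\gamma$ by
$$
\frac1s+\frac{1-r}\kappa=1,\qquad\gamma=1+(p-1)(1-r).
$$
Then $s>1$, $rs<1$, and $\rho^{-r}w=u^{1-r}v^\gamma$. As $r\to1$, we have
$\gamma s\to1$. So we can fix $r$, depending only on $p$ and the Muckenhoupt
constants, such that $\nu=\gamma s\le2$ and $V=v^\nu\in A_1$ with a controlled
constant. The operator $Q$ maps $L^1(V)$ to $L^{1,\infty}(V)$. By Kolmogorov's
inequality and \eqref{A1},
$$
\int_{3I}|Qd_{k,I}|^{rs}\,V\le C\Bigl(\int|d_{k,I}|\,V\Bigr)^{rs}V(3I)^{1-rs}
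\le C2^{k\gamma s}\mu_{k,I}^{rs}|I|^{1-rs}.
$$
Now apply H\"older's inequality, and then the reverse H\"older and doubling
properties of $u$:
\begin{align*}
\int_{3I}|Qd_{k,I}|^r\,v^\gamma u^{1-r}
&\le\Bigl(\int_{3I}|Qd_{k,I}|^{rs}\,V\Bigr)^{1/s}
\Bigl(\int_{3I}u^\kappa\Bigr)^{(1-r)/\kappa}\\
&\le C2^{k\gamma}\mu_{k,I}^r\,|I|^{\frac1s-r}\,|I|^{\frac{1-r}\kappa}
\Bigl(\frac{u(I)}{|I|}\Bigr)^{1-r}\\
&=C2^k\mu_{k,I}^r\bigl(\lambda_ku(I)\bigr)^{1-r}\le C2^k\mu_{k,I}.
\end{align*}
Since $r<1$, we have $R_3^r\le\sum_{k,I}|Qd_{k,I}|^r\mathbf 1_{3I}$. One more
application of \eqref{mass} bounds the third integral in \eqref{three} by
$CX$. This establishes \eqref{three} and the mixed weak type inequality.

\end{document}
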